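\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\def\rr{{\mathbb R}}
\def\sn{{\mathbb S^n}}
\def\cl{{\mathcal L}}
\def\ez{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title{\bf\Large Contractions and Eigenvalue Comparison\\ for Nearly Round Spheres
\footnotetext{\hspace{-0.35cm}
2020 \emph{Mathematics Subject Classification}. Primary 58J50; Secondary 53C20, 53C21.
\endgraf
{\it Key words and phrases}. Eigenvalue comparison, sectional curvature,
volume preserving contraction, geodesic flow.}}
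\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{11cm}\small
\noindent{\bf Abstract} Let $g$ be a metric on $\sn$, $n\ge2$, with sectional curvature at least $1$.
We prove that, if $g$ lies in a fixed smooth neighborhood of the unit round metric, then $(\sn,g)$ is the image
of the unit sphere under a contraction which preserves normalized volume. Consequently, every Laplace
eigenvalue of $g$ is at least the corresponding eigenvalue of the unit sphere. For $n\ge3$, the pinching
$1\le\sec\le1+\ez$ alone gives this comparison for all eigenvalues of the sphere up to $c(n)/\ez$.
\end{minipage}

\vspace{0.6cm}

\begin{minipage}{11cm}\small
\noindent{\bf R\'esum\'e} Soit $g$ une m\'etrique sur $\sn$, $n\ge2$, de courbure sectionnelle minor\'ee par $1$.
Si $g$ est assez proche de la m\'etrique canonique, alors $(\sn,g)$ est l'image de la sph\`ere unit\'e par une
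contraction pr\'eservant le volume normalis\'e, et son spectre domine celui de la sph\`ere. Pour $n\ge3$, le
seul pincement $1\le\sec\le1+\ez$ donne cette comparaison jusqu'au niveau $c(n)/\ez$.
\end{minipage}
\end{center}

\section{Introduction}

Comparison with the round sphere is a basic theme in the spectral geometry of positively curved manifolds.
In this article, we study the comparison of individual eigenvalues, and the contractions which would explain it.

For a closed connected Riemannian manifold $(M^n,g)$, let $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$ be the
eigenvalues of the Laplacian, repeated according to multiplicity. Let $(\sn,g_0)$ be the unit sphere.
If $\Ric\ge n-1$, then Lichnerowicz's estimate $\lambda_1\ge n$ gives
\begin{equation}\label{comp}
\lambda_i(M,g)\ge\lambda_i(\sn,g_0)
\end{equation}
for $i\le n+1$, and B\'erard and Gallot \cite{bg} compared the heat traces of the two spaces. The question
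whether \eqref{comp} holds for all $i$ goes back to Colding and Minicozzi \cite{cm}. It is tied to Yau's problem
on harmonic functions of polynomial growth, since the eigenvalues of $M$ determine the degrees of the
homogeneous harmonic functions on the cone over $M$. Motivated by Caffarelli's contraction theorem \cite{ca},
E.~Milman \cite{mi} conjectured that every metric on $\sn$ with $\Ric\ge n-1$ is the image of $g_0$ under a
$1$-Lipschitz map preserving normalized volume, and observed that such a map yields \eqref{comp} for all $i$.

Under the Ricci bound, both statements are false in general; see Donnelly \cite{do} and Aryan \cite{ar}.
What remains is the problem under the sectional curvature bound $\sec\ge1$. Recently, Lin, Wang and Xu \cite{lwx}
proved \eqref{comp} for all $i$ when $n=2$. Contractions onto nearly spherical manifolds were constructed by
Serres \cite{se} and by Ge and Serres \cite{gs}. As far as we know, the existing perturbative results in dimensions
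$n\ge3$ concern metrics near a round sphere of radius strictly less than $1$, where a perturbation can be
absorbed by the difference of the radii. Near the unit sphere there is no such room, and we are not aware of a
proof of \eqref{comp} there even for $i=n+2$.

Our main result solves both problems near the unit sphere, in every dimension. Throughout, we put
$k:=(2n+3)(n+8)$.

\begin{thm}[Contraction]\label{main}
For each $n\ge2$ there exist $\ez,c>0$ with the following property. Let $g$ be a smooth metric on $\sn$ with
$$\sec_g\ge1\quad\mbox{and}\quad\|g-g_0\|_{C^{k+3}}<\ez.$$
Then there is a smooth diffeomorphism $T:(\sn,g_0)\to(\sn,g)$ which preserves normalized volume and satisfies
$$\Lip(T)\le1-c\left(1-\frac{\vol(\sn,g)}{\vol(\sn,g_0)}\right)^2.$$
\end{thm}

The comparison of the whole spectrum follows. Notice that the neighborhood does not depend on the index $i$.

\begin{cor}\label{spec}
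{\rm(i)} If $g$ is as in Theorem \ref{main}, then $\lambda_i(\sn,g)\ge\lambda_i(\sn,g_0)$ for all $i$. Equality
for a single $i\ge1$ implies that $g$ is isometric to $g_0$.

{\rm(ii)} For $n\ge2$ and $\Lambda>0$ there exists $\ez>0$ such that \eqref{comp} holds for all $i$ on every closed
connected $n$-manifold with $1\le\sec\le1+\ez$ and $|\nabla^j\Rm|\le\Lambda$ for $1\le j\le k+3$.
\end{cor}

For any finite part of the spectrum, no derivatives of the curvature are needed.

\begin{thm}[Comparison under Pinching]\label{pinch}
For each $n\ge3$ there exists $c>0$ such that, for every $\ez>0$ and every closed connected $n$-manifold with
$1\le\sec\le1+\ez$,
$$\lambda_i(M,g)\ge\min\left\{\lambda_i(\sn,g_0),\,\frac c\ez\right\}\quad\mbox{for all } i.$$
\end{thm}

These results are local. We do not prove \eqref{comp} for all metrics with $\sec\ge1$, and for $n\ge3$ that
problem remains open.

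Both proofs average over the base point of the exponential map. By the Rauch theorem, $\exp_x$ is a contraction
from the unit sphere up to the first conjugate points, but it distorts volume. The distortion disappears after
averaging in $x$. At the linearized level, this writes each variation of $g_0$, modulo a Lie derivative, as $-P$,
where $P$ is an average of variations of sectional curvatures and has constant trace. Thus the curvature
bound gives $P\ge0$, which is Theorem \ref{main} to first order.

The main difficulty is that $P$ may be almost degenerate in some direction, and then the quadratic errors could
destroy the inequality. We bound $P$ from below by studying the variation of the antipodal point, which is
described by a support function. This estimate, combined with interpolation, is the reason for the large value
of $k$. For Theorem \ref{pinch}, we instead keep all the exponential maps at once, and lift functions to a sphere
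bundle over $M$. The connection on this bundle is the one from Ruh's proof of the differentiable sphere theorem
\cite{ru}. Averaging of nearby maps also has a long history in pinching problems; see Grove, Karcher and Ruh \cite{gkr}.

The paper is organized as follows. Section 2 fixes the notation and recalls two normalizations by diffeomorphisms.
The averaging formula is established in Section 3, and the lower bound for $P$ in Section 4. Theorem \ref{main} and
Corollary \ref{spec} are proved in Section 5, and Theorem \ref{pinch} in Section 6.

The letters $C,c$ stand for positive constants depending only on $n$. All measures on closed manifolds and on unit
spheres are normalized to have total mass one. In Sections 2--5, norms, traces, divergences and geodesics refer to
$g_0$ unless another metric is indicated. We write $L_V$ for the Lie derivative and $\gamma_v$ for the geodesic with
initial velocity $v$, and we identify tangent spaces along a geodesic by parallel transport.

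\section{Preliminaries}

\subsection{The curvature excess}

We use the convention that $\Rm(a,b,b,a)$ is the sectional curvature of an orthonormal pair $a,b$. Let
$G_g(a,b,c,d):=g(a,d)g(b,c)-g(a,c)g(b,d)$ and $S_g:=\Rm_g-G_g$. For an algebraic curvature tensor $S$, the notation
$S\ge0$ means that $S(a,b,b,a)\ge0$ for all $a,b$. Thus $\sec_g\ge1$ if and only if $S_g\ge0$.

For a smooth symmetric $2$-tensor $h$ on $\sn$, set
$$\cl h:=\frac d{ds}\Big|_{s=0}S_{g_0+sh}.$$
Since $S_{g_0}=0$ and $S_{(1+s)g_0}=-s(1+s)G_{g_0}$, we have, for $h$ small in $C^2$,
\begin{equation}\label{lin}
|S_{g_0+h}-\cl h|\le C\|h\|_{C^2}^2,\qquad \cl g_0=-G_{g_0}.
\end{equation}
For a unit vector $v$, let $\Sigma_v(t)$ be the symmetric endomorphism defined by
$$\la\Sigma_v(t)\eta,\eta\ra:=(\cl h)\big(\eta,\dot\gamma_v(t),\dot\gamma_v(t),\eta\big).$$
It annihilates $v$ and preserves $v^\perp$.

\subsection{A weight on $[0,\pi]$}

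Let $d\mu(r):=a_n\sin^{n-1}r\,dr$, where $a_n$ makes $\mu$ a probability measure on $[0,\pi]$. Define
\begin{equation}\label{omega}
\omega(t):=2\int_t^\pi\frac{\sin t\,\sin(r-t)}{\sin r}\,d\mu(r)
=2\sin^2t\int_t^\pi\frac{\mu([s,\pi])}{\sin^2s}\,ds.
\end{equation}
The two expressions agree because $\sin(r-t)/(\sin r\sin t)=\int_t^r\sin^{-2}s\,ds$. As $\mu([s,\pi])$ is comparable
with $(\pi-s)^n$, the second expression gives
\begin{equation}\label{omega-bound}
c\,t(\pi-t)^{n+1}\le\omega(t)\le C\,t(\pi-t)^{n+1}.
\end{equation}
In particular, $c\sin^{n+1}t\le\omega(t)\le C\sin t$.

\subsection{Two normalizations}

The first lemma is a form of Ebin's slice theorem \cite{eb}, and the second is Moser's lemma \cite{mo}.
We include the short proofs.

\begin{lem}\label{slice}
For each $\kappa>0$ there exists $\ez>0$ such that, if $g$ is smooth and $\|g-g_0\|_{C^{k+3}}<\ez$, then the pull-back
of $g$ by some smooth diffeomorphism equals $g_0+h$, with $\dv h=0$ and $\|h\|_{C^k}<\kappa$.
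\end{lem}

\begin{proof}
For a vector field $Y$, let $E_Y(x):=\exp_xY(x)$ and $\mathcal F(Y,g):=\dv(E_Y^*g)$. Near $(0,g_0)$, this is a $C^1$ map
from $C^{k+1,1/2}\times C^{k+3}$ to $C^{k-1,1/2}$. Its values are $L^2$-orthogonal to the Killing fields of $g_0$. Its
derivative in $Y$ at $(0,g_0)$ is $Y\mapsto\dv L_Yg_0$, a self-adjoint elliptic operator whose kernel consists of the
Killing fields. The implicit function theorem, applied on the orthogonal complement of this kernel, gives a solution
$Y$ of $\mathcal F(Y,g)=0$ which tends to $0$ in $C^{k+1,1/2}$ as $g\to g_0$. The equation is a quasilinear elliptic
system with smooth coefficients, so $Y$ is smooth. Then $E_Y$ is the required diffeomorphism.
\end{proof}

\begin{lem}\label{moser}
Let $\rho\in C^\infty(\sn)$ satisfy $\int\rho\,dx=1$ and $\|\rho-1\|_{C^1}\le b\le1/2$. Then there is a smooth
diffeomorphism $\psi$ with $\psi^*(\rho\,dx)=dx$ and $\psi^*g_0\le(1+Cb)g_0$.
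\end{lem}

\begin{proof}
Solve $\Delta u=1-\rho$, and put $\rho_t:=1+t(\rho-1)$ and $Y_t:=\nabla u/\rho_t$. The Schauder estimates give
$\|Y_t\|_{C^1}\le Cb$. Since $\partial_t\rho_t+\dv(\rho_tY_t)=0$, the flow $\psi_t$ of $Y_t$ satisfies
$\psi_t^*(\rho_t\,dx)=dx$. Take $\psi:=\psi_1$.
\end{proof}

\section{An averaging formula}

In this section, we recover a variation of the round metric from the variation of its curvature.

\begin{prop}\label{average}
Let $h$ be a smooth symmetric $2$-tensor on $\sn$, $n\ge2$. Define a symmetric $2$-tensor $P$ by
\begin{equation}\label{defP}
P(\eta,\eta):=\int_{S_y}\int_0^\pi\omega(t)\la\Sigma_v(t)\eta,\eta\ra\,dt\,dv,\qquad \eta\in T_y\sn,
\end{equation}
where $S_y$ is the unit sphere of $T_y\sn$. Then the following hold.

{\rm(i)} There is a smooth vector field $V$ such that $h+L_Vg_0=-P$ and $\|V\|_{C^3}\le C\|h\|_{C^4}$.

{\rm(ii)} The function $\tr P$ is constant.
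\end{prop}

\begin{proof}
(i) Let $g_s:=g_0+sh$ and fix $x\in\sn$. The map $A_s:=(1+sh(x))^{-1/2}$ is an isometry from $(T_x\sn,g_0)$ to
$(T_x\sn,g_s)$. For $z\in T_x\sn$, put
\begin{equation}\label{defW}
e_s(z):=\exp_x^{g_s}(A_sz),\qquad W_x(z):=\frac\partial{\partial s}\Big|_{s=0}e_s(z).
\end{equation}
Let $v\in S_x$, $w\perp v$, and let $J_s(r)$ be the derivative of $v\mapsto e_s(rv)$ in the direction $w$. This is a
normal Jacobi field of $g_s$. We regard it as a curve in $v^\perp$ by means of $A_s$ and $g_s$-parallel transport. Since
$S_{g_s}=s\cl h+O(s^2)$, it solves
$$J_s''+\big(1+s\Sigma_v+O(s^2)\big)J_s=0,\qquad J_s(0)=0,\quad J_s'(0)=w.$$
Hence
\begin{equation}\label{jacobi}
J_s(r)=w\sin r-s\int_0^r\sin t\,\sin(r-t)\,\Sigma_v(t)w\,dt+O(s^2).
\end{equation}

Define a vector field $V_x$ on $\sn\setminus\{-x\}$ by $V_x(e_0(z)):=W_x(z)$ for $|z|<\pi$. By the Gauss lemma,
$e_s^*g_s=dr^2+|J_s(r)|^2$ in polar coordinates. Differentiating at $s=0$ and using \eqref{jacobi}, we obtain
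\begin{equation}\label{radial}
h+L_{V_x}g_0=-P_x,
\end{equation}
where, at the point $\gamma_v(r)$,
\begin{equation}\label{Px}
P_x(\eta,\eta):=\frac2{\sin r}\int_0^r\sin t\,\sin(r-t)\la\Sigma_v(t)\eta,\eta\ra\,dt.
\end{equation}
Since $W_x(z)$ is smooth in $(x,z)$, the field $V_x$ is bounded and $|\nabla V_x|=O(1/(\pi-r))$, uniformly in $x$.
As $n\ge2$, it follows that $V_x\in W^{1,1}(\sn)$ and that \eqref{radial} holds on all of $\sn$ in the sense of
distributions.

Set $V(y):=\int V_x(y)\,dx$. The expression \eqref{Px} is unchanged when the geodesic from $x$ to $y$ is reversed.
Integrating in $x$ in polar coordinates centered at $y$, and using \eqref{omega}, we find that $\int P_x\,dx=P$.
Therefore $h+L_Vg_0=-P$ as distributions.

It remains to estimate $V$. The field $r\mapsto W_x(rv)$ solves the linearized geodesic equation. Its source term is the
variation of the Christoffel symbols, and its initial data are $0$ and $-\frac12h(x)v$. Thus the linear map
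$h\mapsto V[h]$ satisfies $\sup|V[h]|\le C\|h\|_{C^1}$. Moreover, $V[R^*h]=R^*V[h]$ for every $R\in O(n+1)$. The map
$R\mapsto R^*h$ is smooth with values in $C^1$, and its derivatives of order at most $3$ are bounded by $C\|h\|_{C^4}$.
Hence $R\mapsto R^*V$ is smooth in the supremum norm, with the same bounds. Since $O(n+1)$ acts transitively, $V$ is
smooth and $\|V\|_{C^3}\le C\|h\|_{C^4}$.

(ii) The invariance of \eqref{Px} under reversal shows that $\tr P_x(y)=\tr P_y(x)$. Taking the trace of
\eqref{radial} with base point $y$, we get
$$\tr P(y)=\int\tr P_y(x)\,dx=-\int(\tr h+2\dv V_y)\,dx=-\int\tr h\,dx,$$
which does not depend on $y$.
\end{proof}

\section{A lower bound for the averaged curvature}

If $\cl h\ge0$, then $P\ge0$. However, $P(\eta,\eta)$ involves only one $2$-plane at each point of the sphere. The next
proposition shows that these planes nevertheless control the full trace.

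\begin{prop}\label{lower}
Let $\sigma>0$, and suppose that $0\le(\cl h)(a,b,b,a)\le\sigma$ for all orthonormal pairs $a,b$. Let $m:=\tr P$. Then
$$P\ge c\,\sigma\left(\frac m\sigma\right)^{4n+4}g_0.$$
\end{prop}

We first describe the variation of the antipodal point. Fix $y\in\sn$, and for $v\in S_y$ put
$$B_v:=\int_0^\pi\sin^2t\ \Sigma_v(t)\,dt.$$

\begin{lem}\label{support}
There is a smooth function $\ell$ on $S_y$ such that
$$\nabla^2\ell(w,w)+\ell(v)|w|^2=\la B_vw,w\ra\quad\mbox{for all } v\in S_y,\ w\perp v.$$
\end{lem}

\begin{proof}
We regard both $T_y\sn$ and $T_{-y}\sn$ as the subspace $y^\perp\subset\rr^{n+1}$. Parallel transport along
$\gamma_v|_{[0,\pi]}$ then fixes each $w\perp v$. With the notation \eqref{defW} at the base point $y$, we have
$e_0(\pi v)=-y$ for all $v$, so $H(v):=-W_y(\pi v)$ is a smooth map from $S_y$ to $y^\perp$.

Since $J_0(\pi)=0$, the derivative of $J_s(\pi)$ at $s=0$ does not depend on how the frames vary with $s$. Interchanging the
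derivatives in $s$ and $v$, we deduce from \eqref{jacobi} that $dH_v(w)=B_vw$. This vector is orthogonal to $v$.
Hence $\ell(v):=\la H(v),v\ra$ satisfies, along any unit speed great circle $v(\theta)$ of $S_y$,
$$\ell'=\la H,v'\ra,\qquad \ell''=\la B_vv',v'\ra-\ell.$$
This is the asserted identity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
We may assume that $m>0$. Fix $y\in\sn$ and $\eta\in S_y$. Parametrize $S_y$ by
$$v=v(\theta,e):=\eta\cos\theta+e\sin\theta,$$
where $\theta\in[0,\pi]$ and $e$ runs over the unit sphere of $\eta^\perp$. Put
$$K(\theta,e,t):=\la\Sigma_v(t)\partial_\theta v,\partial_\theta v\ra\in[0,\sigma],\qquad
I:=\int\int_0^\pi\int_0^\pi K\,dt\,d\theta\,de.$$

We first bound $I$ from below. Taking the trace in Lemma \ref{support} and integrating, we obtain
$$\int_{S_y}\tr B_v\,dv=(n-1)\int_{S_y}\ell\,dv.$$
On the other hand, along each meridian the lemma reads $\ell''+\ell=\int_0^\pi K\sin^2t\,dt$. Therefore
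$$\ell(v)=\ell(\eta)\cos\theta+\la\nabla\ell(\eta),e\ra\sin\theta
+\int_0^\theta\sin(\theta-\phi)\int_0^\pi K(\phi,e,t)\sin^2t\,dt\,d\phi.$$
The first two terms form a linear function of $v$, whose integral over $S_y$ vanishes. It follows that
$\int\ell\,dv\le I$. By $\omega\le C\sin t$, $0\le\tr\Sigma_v\le(n-1)\sigma$ and the Cauchy--Schwarz inequality,
$$m\le C\int_{S_y}\int_0^\pi\sin t\,\tr\Sigma_v(t)\,dt\,dv
\le C\left(\sigma\int_{S_y}\tr B_v\,dv\right)^{1/2}\le C(\sigma I)^{1/2}.$$
Thus
\begin{equation}\label{Ilower}
\frac I\sigma\ge c\left(\frac m\sigma\right)^2.
\end{equation}

We next compare $I$ with $P(\eta,\eta)$. Since $\eta=v\cos\theta-\sin\theta\,\partial_\theta v$, we have
$\la\Sigma_v\eta,\eta\ra=K\sin^2\theta$. The measure $dv$ is a constant multiple of $\sin^{n-2}\theta\,d\theta\,de$.
Hence \eqref{defP} and \eqref{omega-bound} give
$$P(\eta,\eta)\ge c\int\int_0^\pi\int_0^\pi K\sin^n\theta\,\sin^{n+1}t\,dt\,d\theta\,de.$$
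For $a\in(0,1)$, the set where $\sin\theta<a$ or $\sin t<a$ has measure at most $C_1a$, and we may take $C_1\ge\pi^2$.
Consequently,
$$I\le C_1\sigma a+Ca^{-(2n+1)}P(\eta,\eta).$$
Choose $a:=I/(2C_1\sigma)\in(0,1/2]$. Then $P(\eta,\eta)\ge c\sigma(I/\sigma)^{2n+2}$, and \eqref{Ilower} gives the result.
\end{proof}

\section{The contraction theorem}

We now show that the gain in Proposition \ref{lower} exceeds the quadratic errors.

\begin{proof}[Proof of Theorem \ref{main}]
The curvature bound and the conclusion are invariant under pulling back $g$. By Lemma \ref{slice}, we may therefore
assume that $g=g_0+h$, where $\dv h=0$ and $\|h\|_{C^k}$ is as small as we wish. Let
$$\tau:=\|h\|_{L^2},\qquad\delta:=\frac1{4n+6}.$$
If $\tau=0$, we take the identity map. Suppose that $\tau>0$. The Gagliardo--Nirenberg inequality \cite{ni} states that
$$\|h\|_{C^4}\le C\|h\|_{L^2}^{1-\vartheta}\|h\|_{C^k}^{\vartheta},\qquad \vartheta=\frac{4+n/2}{k+n/2}.$$
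Our choice of $k$ ensures that $\vartheta\le\delta$, so
\begin{equation}\label{interp}
\|h\|_{C^4}\le C\tau^{1-\delta}.
\end{equation}

\emph{Step 1. The linear gain.} By $S_g\ge0$, \eqref{lin} and \eqref{interp}, there is a constant
$\beta\in[0,C\tau^{2-2\delta}]$ such that $\tilde h:=h-\beta g_0$ satisfies $\cl\tilde h\ge0$. For small $\tau$, we have
$$\dv\tilde h=0,\qquad\|\tilde h\|_{C^4}\le C\tau^{1-\delta},\qquad\|\tilde h\|_{L^2}\ge\tau/2.$$
Let $V$ and $P$ be given by Proposition \ref{average} for $\tilde h$, and let $m:=\tr P$. Since $P\ge0$, we have
$|P|\le m$. Since $\tilde h$ is divergence free, it is $L^2$-orthogonal to $L_Vg_0$. Therefore
$$\|\tilde h\|_{L^2}^2=-\int\la\tilde h,P\ra\,dx\le m\|\tilde h\|_{L^2},$$
and so $m\ge\tau/2$. Proposition \ref{lower}, applied with $\sigma=C\tau^{1-\delta}$, yields
\begin{equation}\label{gain}
P\ge c\,\tau^{1+(4n+3)\delta}g_0=c\,\tau^{2-3\delta}g_0.
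\end{equation}

\emph{Step 2. The flow of $V$.} Let $\varphi_t$ be the flow of $V$, and put $g_1:=\varphi_1^*g$. By Taylor's formula,
$$g_1=g_0+L_Vg_0+h+\int_0^1\varphi_t^*\big((1-t)L_VL_Vg_0+L_Vh\big)\,dt.$$
Since $\|V\|_{C^3}\le C\tau^{1-\delta}$ and $L_Vg_0+h=-P+\beta g_0$, it follows that
\begin{equation}\label{g1}
\|g_1-(g_0-P)\|_{C^1}\le C\tau^{2-2\delta},\qquad\|P\|_{C^1}\le C\tau^{1-\delta}.
\end{equation}

\emph{Step 3. Correction of the volume form.} By \eqref{g1}, the Riemannian volume density of $g_1$ with respect to $g_0$
differs from $1-\frac12\tr P$ by at most $C\tau^{2-2\delta}$ in $C^1$. As $\tr P$ is constant, the normalized volume of
$g_1$ is $\rho\,dx$ with $\|\rho-1\|_{C^1}\le C\tau^{2-2\delta}$. Let $\psi$ be given by Lemma \ref{moser}, and set
$T:=\varphi_1\circ\psi$. Then $T$ preserves normalized volume. By \eqref{gain} and \eqref{g1},
$$T^*g=\psi^*g_1\le\big(1-c\tau^{2-3\delta}+C\tau^{2-2\delta}\big)\big(1+C\tau^{2-2\delta}\big)g_0
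\le\Big(1-\frac c2\tau^{2-3\delta}\Big)g_0,$$
provided that $\tau$ is small. Hence $\Lip(T)\le1-c\tau^2$. Finally,
$$\left|1-\frac{\vol(\sn,g)}{\vol(\sn,g_0)}\right|\le C\|h\|_{L^1}\le C\tau,$$
and the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{spec}]
(i) We use the contraction principle from \cite{mi}. The map $f\mapsto f\circ T$ preserves $L^2$ norms, and multiplies
Dirichlet energies by at most $\Lip(T)^2$. By the min-max principle,
$$\lambda_i(\sn,g_0)\le\Lip(T)^2\lambda_i(\sn,g).$$
If the two eigenvalues coincide for some $i\ge1$, then $g$ and $g_0$ have the same volume. They are then isometric, by the
equality case of Bishop's volume comparison.

(ii) Eigenfunctions lift to the universal cover, which is compact. So it suffices to treat simply connected manifolds.
Suppose that there are counterexamples with $\ez\to0$. By Klingenberg's theorem, their injectivity radii are at least
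$\pi/\sqrt{1+\ez}$, and their diameters are at most $\pi$. By Cheeger--Gromov compactness, a subsequence converges in
$C^{k+3}$, after pulling back by diffeomorphisms, to a simply connected manifold of constant curvature $1$; see \cite{pe}
for these two results. This contradicts (i).
\end{proof}

\section{Eigenvalue comparison under pinching}

In this section, $n\ge3$ and $(M^n,g)$ is closed and connected, with $1\le\sec\le1+\ez$. All metric notions now refer to $g$.

\subsection{An inequality for Jacobi fields}

\begin{lem}\label{ode}
There exist $\ez_0\in(0,1]$ and $c_1>0$, depending only on $n$, with the following property. Let $\ez\le\ez_0$, and let
$\Sigma(t)$, $t\in[0,\pi]$, be a smooth family of symmetric matrices with $0\le\Sigma\le\ez$. If
$$Z''+(1+\Sigma)Z=0,\qquad Z(0)=0,\quad Z'(0)=\eta,$$
then
$$\int_0^\pi\left(\frac{|Z(r)|^2}{\sin^2r}+\frac{c_1}\ez\,|Z'(r)-Z(r)\cot r|^2\right)d\mu(r)\le|\eta|^2.$$
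\end{lem}

\begin{proof}
Let $N:=Z/\sin t$ and $Q:=N'\sin^2t$. Then
$$N(0)=\eta,\quad Q(0)=0,\quad Q'=-\Sigma N\sin^2t,\quad Z'-Z\cot t=N'\sin t.$$
Near $\pi$, we have $|N|=O((\pi-t)^{-1})$ and $|N'|=O((\pi-t)^{-2})$. Since $n\ge3$, all the integrals below converge
absolutely. Integrating the identity
$$\big(\sin^2t\,(|N|^2)'\big)'=2\sin^2t\,\big(|N'|^2-\la\Sigma N,N\ra\big)$$
twice from $0$, and then against $\mu$, we obtain from \eqref{omega} that
\begin{equation}\label{green}
\int_0^\pi|N|^2\,d\mu-|\eta|^2=\int_0^\pi\omega\big(|N'|^2-\la\Sigma N,N\ra\big)\,dt.
\end{equation}

By \eqref{omega-bound}, the function $\omega/\sin^4t$ is comparable with $b(t):=t^{-3}(\pi-t)^{n-3}$. As $b$ is decreasing
and $Q(0)=0$, we have $b(r)|Q(r)|^2\le\pi\int_0^rb|Q'|^2\,dt$. Integration in $r$ gives
$$\int_0^\pi\omega|N'|^2\,dt\le C\int_0^\pi\omega|\Sigma N|^2\,dt\le C\ez\int_0^\pi\omega\la\Sigma N,N\ra\,dt.$$
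If $C\ez\le1/2$, the right-hand side of \eqref{green} is therefore at most $-(2C\ez)^{-1}\int\omega|N'|^2\,dt$. The lemma
follows, since $\omega\ge c\sin^{n+1}t$.
\end{proof}

\subsection{Lifting functions to a sphere bundle}

Equip $E:=TM\oplus\rr$ with the metric connection
$$\nabla_\xi(Y,a):=\big(\nabla_\xi Y+a\xi,\ \xi a-\la\xi,Y\ra\big).$$
Its curvature is given by $S_g$ on $TM$ and vanishes on $\rr$, so it has norm at most $C\ez$. Let $X$ be the unit sphere
bundle of $E$. We write the points of its fiber over $x$ as $(v\sin r,\cos r)$, with $v\in T_xM$ a unit vector. The
natural probability measure on $X$ is then $dx\,dv\,d\mu(r)$. Define, for $r<\pi$,
$$\Phi\big(x,(v\sin r,\cos r)\big):=\exp_x(rv).$$
For a function on $X$, let $\nabla^{\rm v}$ be the gradient along the fibers, and $\nabla^{\rm h}$ the derivative along
the horizontal lifts of tangent vectors of $M$.

\begin{prop}\label{lift}
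Let $\ez\le\ez_0$, $f\in C^\infty(M)$ and $F:=f\circ\Phi$. Then $F\in W^{1,2}(X)$, $\|F\|_{L^2}=\|f\|_{L^2}$, and
$$\int_X\left(|\nabla^{\rm v}F|^2+\frac{c_1}\ez|\nabla^{\rm h}F|^2\right)\le\int_M|\nabla f|^2.$$
\end{prop}

\begin{proof}
Put $y:=\gamma_v(r)$ and $u:=-\dot\gamma_v(r)$. For each fixed $r$, the map $(x,v)\mapsto(y,u)$ preserves the Liouville
measure. This gives the equality of the $L^2$ norms.

Let $\eta$ be the component of $\nabla f(y)$ orthogonal to $u$. Let $Z$ be the Jacobi field along $\gamma_u$ with
$Z(0)=0$ and $Z'(0)=\eta$. For every normal Jacobi field $Y$ along $\gamma_v$, the constancy of the Wronskian gives
\begin{equation}\label{wronski}
df(Y(r))=\la Y(0),Z'(r)\ra+\la Y'(0),Z(r)\ra.
\end{equation}
The differential of $\Phi$ sends $\partial_r$ to $-u$. It sends the vertical vector $(w,0)$, $w\perp v$, to $Y(r)$, where
$Y(0)=0$ and $Y'(0)=w/\sin r$. Therefore
$$|\nabla^{\rm v}F|^2=\la\nabla f,u\ra^2+\frac{|Z(r)|^2}{\sin^2r}.$$
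Next, $(v\sin r,\cos r)$ is parallel in the direction $\xi$ precisely when
$$\xi r=-\la\xi,v\ra,\qquad\nabla_\xi v=-\xi^\perp\cot r,$$
where $\xi^\perp:=\xi-\la\xi,v\ra v$. The change in $r$ cancels the motion of $x$ along $\gamma_v$. Hence $d\Phi$ sends the
horizontal lift of $\xi$ to $Y(r)$, where $Y(0)=\xi^\perp$ and $Y'(0)=-\xi^\perp\cot r$. By \eqref{wronski},
$$|\nabla^{\rm h}F|^2=|Z'(r)-Z(r)\cot r|^2.$$
We now change variables to $(y,u,r)$, and apply Lemma \ref{ode} for each fixed $(y,u)$. Since
$\la\nabla f,u\ra^2+|\eta|^2=|\nabla f|^2$, this proves the inequality. Finally, $F$ is bounded, and it is smooth with square
integrable gradient outside the submanifold $\{r=\pi\}$, which has codimension $n\ge3$. Thus $F\in W^{1,2}(X)$.
\end{proof}

To use the horizontal energy, we need a Poincar\'e inequality whose constant does not depend on the rank of the bundle.

\begin{lem}\label{poincare}
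Suppose that $M$ is simply connected and $\ez\le1$. Let $\mathcal W\to M$ be a Euclidean vector bundle of rank $d$, with
a metric connection whose curvature on each pair of unit vectors has operator norm at most $1$. Then there is a subspace of
codimension at most $d$ in $W^{1,2}(M,\mathcal W)$ on which
$$\|\nabla s\|_{L^2}^2\ge c_2\|s\|_{L^2}^2,$$
where $c_2>0$ depends only on $n$.
\end{lem}

\begin{proof}
By Klingenberg's theorem, the injectivity radius of $M$ exceeds $1$. Let $B$ be a ball of radius $\varrho\le1$, and
trivialize $\mathcal W|_B$ by radial parallel transport. In this trivialization, the connection differs from the ordinary
derivative $D$ by a term of operator norm at most $C\varrho$. Impose the $d$ conditions $\int_Bs=0$. The scalar
Poincar\'e inequality, applied to each component, gives
$$\|s\|_{L^2(B)}\le C\varrho\|Ds\|_{L^2(B)}\le C\varrho\|\nabla s\|_{L^2(B)}+C\varrho^2\|s\|_{L^2(B)}.$$
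Fixing $\varrho=\varrho(n)$ small, we obtain $\|s\|_{L^2(B)}\le C\|\nabla s\|_{L^2}$.

Let $a$ be the mean of $|s|$ over $M$. By $\lambda_1\ge n$ and Kato's inequality,
$\big\||s|-a\big\|_{L^2}\le\|\nabla s\|_{L^2}$. By the Bishop--Gromov inequality, the normalized volume of $B$ is at least
$c$. Hence
$$a\le C\left(\|s\|_{L^2(B)}+\big\||s|-a\big\|_{L^2}\right)\le C\|\nabla s\|_{L^2},$$
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pinch}]
We choose $c\le\min\{n\ez_0,c_1c_2\}$. If $\ez>\ez_0$, the assertion follows from $\lambda_1\ge n$. Let $\ez\le\ez_0$. As
in the proof of Corollary \ref{spec}, we may assume that $M$ is simply connected. Fix $i$, and put
$$\lambda:=\min\{\lambda_i(\sn,g_0),\,c/\ez\},\qquad \mathcal J:=\{j\ge0:\ j(j+n-1)<\lambda\}.$$

Let $\mathcal W_j\to M$ be the bundle of spherical harmonics of degree $j$ on the fibers of $X$, and let $d_j$ be its
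rank. The sum $\sum_{j\in\mathcal J}d_j$ is the number of eigenvalues of the unit sphere below $\lambda$, so it is at most
$i$. An element of $\mathfrak{so}(n+1)$ with operator norm $b$ acts on harmonics of degree $j$ with norm at most $jb$. Thus,
for $j\in\mathcal J$, the curvature of $\mathcal W_j$ has norm at most $Cj\ez\le C\sqrt{c\ez}$. After decreasing $c$, this is
at most $1$, and Lemma \ref{poincare} applies.

For $f\in C^\infty(M)$, decompose $F=f\circ\Phi$ on each fiber as $F=\sum_{j\ge0}F_j$, where $F_j$ is a section of
$\mathcal W_j$. Parallel transport acts on the fibers by rotations, so it commutes with this decomposition. Hence
$$\int_X|\nabla^{\rm v}F|^2=\sum_jj(j+n-1)\|F_j\|_{L^2}^2,\qquad
\int_X|\nabla^{\rm h}F|^2=\sum_j\|\nabla F_j\|_{L^2}^2.$$

The span of the eigenfunctions for $\lambda_0,\dots,\lambda_i$ has dimension $i+1$. It therefore contains a function
$f\ne0$ such that $F_j$ lies in the subspace given by Lemma \ref{poincare} for every $j\in\mathcal J$. By Proposition
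\ref{lift},
\begin{align*}
\lambda_i(M,g)\|f\|_{L^2}^2\ge\int_M|\nabla f|^2
&\ge\sum_{j\notin\mathcal J}j(j+n-1)\|F_j\|_{L^2}^2+\frac{c_1c_2}\ez\sum_{j\in\mathcal J}\|F_j\|_{L^2}^2\\
&\ge\lambda\|F\|_{L^2}^2=\lambda\|f\|_{L^2}^2.
\end{align*}
This proves the theorem.
\end{proof}

\end{document}
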